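\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=blue]{hyperref}
\usepackage{xcolor}
\allowdisplaybreaks

\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\lv}{\boldsymbol{\ell}}
\newcommand{\oo}{\boldsymbol{0}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
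\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact solution of the multi-allelic Wright--Fisher diffusion with selection via separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kimura solved the Wright--Fisher diffusion with genic selection for two alleles. For three or more, the known representations of the transition function rest on an infinite matrix eigenproblem or on a dual process that is itself unsolved, and fixation probabilities are obtained from expansions or recursions.

In this paper we show that the diffusion with genic selection and parent-independent mutation is completely integrable for every number $K$ of alleles. Its generator is one of $K-1$ commuting second-order operators, and it separates in the coordinates $\lambda_1,\dots,\lambda_{K-1}$ given by the roots of $\sum_i x_i/(\lambda-\sigma_i)=0$, where $x_i$ are the frequencies and $\sigma_i$ the selection coefficients. We obtain the full spectral expansion of the transition function from the entire solutions of one ordinary differential equation. Without mutation, we prove that allele $i$ fixes with probability
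$\prod_k(e^{\sigma_i}-e^{\lambda_k})/\prod_{j\ne i}(e^{\sigma_i}-e^{\sigma_j})$.
We extend this formula to an arbitrary bounded fitness distribution. We also solve the fixation problem for the finite Moran model with arbitrary fitnesses, where the answer is an explicit determinant.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Wright--Fisher (WF) diffusion describes the frequencies of $K$ competing alleles in a large population, and is the common limit of the standard finite models of population genetics \citep[Ch.~10]{EK86}. Two questions have guided its study since the 1950s: what is the law of the frequencies at a later time, and which allele eventually takes over? The first underlies inference from allele-frequency time series. The second underlies the theory of substitution and of interference between selected lineages \citep{HR66}.

Without selection, both questions have complete answers for every $K$. The eigenfunctions of the generator are orthogonal polynomials \citep{Gri79,BBM07}, and in the absence of mutation each allele fixes with probability equal to its initial frequency. With genic selection, no mutation and $K=2$, \citet{Kim55} expanded the transition density in spheroidal functions. In that case an allele with frequency $x$ and scaled advantage $\sigma$ fixes with probability
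\begin{equation}\label{eq:kimura}
\frac{1-e^{-\sigma x}}{1-e^{-\sigma}},
\end{equation}
see \citet{Kim62}. Both results use the fact that two alleles give an ordinary differential equation.

For $K\ge3$, selection couples all the frequencies through the mean fitness. The transition function has been represented through dual birth-and-death processes \citep{BEG00} and through the eigenvectors of an infinite matrix \citep{SWS13}. Most recently, \citet{SJR26} found a \emph{gamma duality} whose dual process has explicit rates, and used it to write the transition function as a mixture of Dirichlet laws. They estimate the mixing weights by simulation, and ask for a spectral characterisation of the dual.

In this paper we solve the model for every $K$ by reducing it to one ordinary differential equation. Let $\sigma_1<\dots<\sigma_K$ be the selection coefficients and $\alpha_1,\dots,\alpha_K$ the mutation parameters. Replace the frequencies $\xx$ by the $K-1$ roots $\lambda_k\in(\sigma_k,\sigma_{k+1})$ of
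\begin{equation}\label{eq:secular}
\sum_{i=1}^K\frac{x_i}{\lambda-\sigma_i}=0 .
\end{equation}
For positive mutation parameters, Theorem~\ref{thm:main} shows that the generator has a complete orthogonal system of eigenfunctions $\varphi(\lambda_1)\cdots\varphi(\lambda_{K-1})$. Here $\varphi$ is an entire solution of
\begin{equation}\label{eq:odeintro}
\varphi''+\Big(\sum_{i=1}^K\frac{\alpha_i}{z-\sigma_i}-1\Big)\varphi'=\frac{R(z)}{\prod_i(z-\sigma_i)}\,\varphi,
\end{equation}
and $R$ is a polynomial of degree at most $K-2$ whose top coefficient gives the eigenvalue. There is exactly one eigenfunction for each choice of the numbers of zeros of $\varphi$ in the intervals $(\sigma_k,\sigma_{k+1})$.

When there is no mutation and $R=0$, the solutions of \eqref{eq:odeintro} are $a+be^z$. This gives the extension of \eqref{eq:kimura} to any number of alleles (Theorem~\ref{thm:fix}):
\begin{equation}\label{eq:fixintro}
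\PP_{\xx}(\text{allele $i$ fixes})=\frac{\prod_{k=1}^{K-1}\big(e^{\sigma_i}-e^{\lambda_k}\big)}{\prod_{j\ne i}\big(e^{\sigma_i}-e^{\sigma_j}\big)} .
\end{equation}
Theorem~\ref{thm:FV} gives the corresponding formula for a continuum of fitness values. Theorem~\ref{thm:moran} gives an exact formula for a Moran population of any finite size, in which every individual may have its own fitness.

The tools come from the theory of integrable systems. In the variables $\sqrt{x_i}$, the roots of \eqref{eq:secular} are the elliptic coordinates on the sphere. These are known to separate the quantum Neumann, Rosochatius and Gaudin models \citep{Skl89,BT92,HW95}, and a hierarchy of polynomial potentials in classical mechanics \citep{Woj85}. The labelling by zeros is a form of Klein's oscillation theorem \citep{Vol88}, and the permanents in Section~\ref{sec:moran} are Bethe vectors in the sense of \citet{Gau76}. Our contribution is to show that genic selection has this structure, and to derive its consequences. To our knowledge, neither the separation nor the closed formulas have appeared before.

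Section~\ref{sec:model} sets out the model and reviews earlier work. Section~\ref{sec:sov} establishes the separation of variables. Section~\ref{sec:trans} derives the transition function and the spectrum of the gamma dual. Section~\ref{sec:fix} treats fixation and can be read directly after Section~\ref{sec:sov}. We close with a short discussion in Section~\ref{sec:disc}.

\section{The model and earlier results}\label{sec:model}

\subsection{The WF diffusion with genic selection}

Let $K\ge2$ and $\Delta_K=\{\xx\in[0,1]^K:\sum_ix_i=1\}$, with vertices $\ee_1,\dots,\ee_K$. Given $\ba\in[0,\infty)^K$ and $\bs\in\R^K$, the WF diffusion $(\XX_t)_{t\ge0}$ on $\Delta_K$ has generator
\begin{equation}\label{eq:gen}
\A=\frac12\sum_{i,j=1}^Kx_i(\delta_{ij}-x_j)\partial_i\partial_j+\frac12\sum_{i=1}^K\big[\alpha_i-|\ba|x_i+x_i(\sigma_i-\bar\sigma)\big]\partial_i ,
\end{equation}
where $\partial_i=\partial/\partial x_i$, $|\ba|=\sum_i\alpha_i$, and $\bar\sigma=\bar\sigma(\xx)=\sum_i\sigma_ix_i$ is the mean fitness. On $\Delta_K$ we have $2\A=\sum_{i<j}L_{ij}$, where
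\begin{equation}\label{eq:Lij}
L_{ij}=x_ix_j(\partial_i-\partial_j)^2+\big[\alpha_ix_j-\alpha_jx_i+(\sigma_i-\sigma_j)x_ix_j\big](\partial_i-\partial_j).
\end{equation}
These operators differentiate only along the simplex. They act on $C^\infty(\Delta_K)$, the space of functions whose derivatives of all orders are continuous up to the boundary.

If $\ba\in(0,\infty)^K$, the diffusion is reversible. Its stationary law $\Pi=\Pi_{\ba}^{\bs}$ has density $\varrho(\xx)\propto e^{\bar\sigma}\prod_ix_i^{\alpha_i-1}$, and $\Pi^{\oo}_{\ba}$ is the Dirichlet law. We have
$L_{ij}F=\varrho^{-1}(\partial_i-\partial_j)\big(\varrho\,x_ix_j(\partial_i-\partial_j)F\big)$.
The function $\varrho\,x_ix_j$ vanishes at both ends of every chord through the interior parallel to $\ee_i-\ee_j$. Integration by parts along these chords shows that each $L_{ij}$ is symmetric on $C^\infty(\Delta_K)\subset L^2(\Pi)$.

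It is convenient to allow a potential proportional to the mean fitness. For $\kappa\in\R$ put
\begin{equation}\label{eq:B}
\B=\A-\tfrac12\kappa\,\bar\sigma .
\end{equation}
The diffusion itself corresponds to $\kappa=0$. Other values are used in Section~\ref{sec:ties} to handle equal fitnesses and absorbing boundaries.

\subsection{Existing results and their limitations}

\citet{SWS13} expand the eigenfunctions of $\A$ in a tilted basis of neutral eigenfunctions. Their method covers general diploid selection. The coefficients are eigenvectors of an infinite matrix indexed by $\Z_+^{K-1}$, and are computed by truncation. The dual of \citet{BEG00} has rates that involve the normalising constants of $\Pi^{\bs}_{\ba+\lv}$. \citet{SJR26} remove these constants by using duality functions proportional to $e^{-\bar\sigma}\xx^{\lv}$, where $\xx^{\lv}=\prod_ix_i^{\ell_i}$. In each approach, what remains is a problem on a lattice whose dimension grows with $K$.

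For fixation probabilities with $K\ge3$, \citet{OW24} and \citet{BWM26} give expansions for weak selection. The closest work to ours is \citet{YFM26}. They use fluctuation theorems to obtain a constraint that determines the answer when $K=2$, and give a recursive formula for computing exact fixation probabilities for any $K$. In their examples, the exact values lie below a mean-field version of \eqref{eq:kimura}. Our proof of the product formula \eqref{eq:fixintro} does not use their recursion.

In the finite Moran model \citep{Mor58} with three or more types, the fixation probabilities solve a linear system with one unknown for each state. \citet{FN20} obtain bounds by coupling. \citet{GRS23} give a randomised approximation scheme for the fittest type, valid on general graphs and parameterised by the number of types and their fitnesses.

\section{Separation of variables}\label{sec:sov}

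\subsection{The coordinates}

For $\xx\in\Delta_K$ define
\begin{equation}\label{eq:PQ}
P(z)=\prod_{i=1}^K(z-\sigma_i),\qquad
Q_{\xx}(z)=\sum_{i=1}^Kx_i\prod_{j\ne i}(z-\sigma_j)=\prod_{k=1}^{K-1}\big(z-\lambda_k(\xx)\big).
\end{equation}
Thus $Q_{\xx}(z)/P(z)=\sum_ix_i/(z-\sigma_i)$. This defines the roots $\lambda_k$ also on the boundary, and when some of the $\sigma_i$ coincide. Comparing coefficients of $z^{K-2}$ gives
\begin{equation}\label{eq:trace}
\sum_{k}\lambda_k=\sum_i\sigma_i-\bar\sigma .
\end{equation}
For a function $\varphi$ of one variable, write
\[
[\varphi](\xx)=\prod_{k=1}^{K-1}\varphi\big(\lambda_k(\xx)\big).
\]
When $\sigma_1<\dots<\sigma_K$, put $I_k=(\sigma_k,\sigma_{k+1})$ and $w(z)=e^{-z}\prod_i|z-\sigma_i|^{\alpha_i-1}$.

\begin{lemma}\label{lem:coord}
\textup{(i)} If $\sigma_1<\dots<\sigma_K$, then $\xx\mapsto\bl$, with the roots in increasing order, is a diffeomorphism from the interior of $\Delta_K$ onto $I_1\times\dots\times I_{K-1}$. Its inverse is
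\begin{equation}\label{eq:inverse}
x_i=\frac{\prod_k(\sigma_i-\lambda_k)}{P'(\sigma_i)} .
\end{equation}

\textup{(ii)} The roots are real for all $(\xx,\bs)\in\Delta_K\times\R^K$. If $\varphi$ is entire, then $[\varphi]$ is the restriction of an entire function of $(\xx,\bs)$.

\textup{(iii)} If $\sigma_1<\dots<\sigma_K$, $\ba\in(0,\infty)^K$ and $g$ is continuous, then
\begin{equation}\label{eq:det}
\int[g]\,d\Pi=\frac{\D(g)}{\D(1)},\qquad
\D(g):=\det\Big(\int_{I_k}z^{j-1}g(z)w(z)\,dz\Big)_{k,j=1}^{K-1}.
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $Q_{\xx}(\sigma_i)=x_iP'(\sigma_i)$, which is \eqref{eq:inverse}. For interior $\xx$ these numbers alternate in sign, so $Q_{\xx}$ has one simple root in each $I_k$. Simple roots depend smoothly on $\xx$. Conversely, if $\lambda_k\in I_k$ for all $k$, the numbers \eqref{eq:inverse} are positive. Lagrange interpolation of $\prod_k(z-\lambda_k)$ at the $\sigma_i$ shows that they satisfy \eqref{eq:PQ} and sum to one.

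(ii) The roots are real by (i) and continuity. We have $[\varphi]=\det\varphi(C)$, where $C$ is the companion matrix of $Q_{\xx}$, and the entries of $C$ are polynomials in $(\xx,\bs)$.

(iii) The map $\xx\mapsto Q_{\xx}$ is an affine bijection from $\{\sum_ix_i=1\}$ onto the monic polynomials of degree $K-1$. The Jacobian of the map from roots to coefficients is, up to sign, $V(\bl)=\det(\lambda_k^{j-1})=\prod_{k<l}(\lambda_l-\lambda_k)$. By \eqref{eq:trace} and \eqref{eq:inverse}, the density of $\bl$ under $\Pi$ is therefore proportional to $V(\bl)\prod_kw(\lambda_k)$. Integrating the determinant $V$ row by row gives \eqref{eq:det}.
\end{proof}

Apart from the factor $e^{-z}$, the density in (iii) is the one used by \citet{And91} to evaluate Selberg's integral. The coordinates are also natural for gamma duality. By \eqref{eq:trace} and \eqref{eq:inverse}, the duality function $e^{-\bar\sigma}\xx^{\lv}$ is a constant multiple of $[\varphi]$ with $\varphi(z)=e^z\prod_i(z-\sigma_i)^{\ell_i}$.

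\subsection{The commuting operators}

In this subsection $\sigma_1<\dots<\sigma_K$ and $\ba\in[0,\infty)^K$. Let
\begin{equation}\label{eq:D}
D=\frac{d^2}{dz^2}+\Big(\sum_{i=1}^K\frac{\alpha_i}{z-\sigma_i}-1\Big)\frac{d}{dz},
\end{equation}
and let $D_k$ denote this operator acting in the variable $\lambda_k$. Our results on the diffusion all rest on the next identity.

\begin{proposition}\label{prop:key}
For every smooth function $F$ on the interior of $\Delta_K$ and every $k$,
\[
\sum_{i<j}\frac{L_{ij}F}{(\lambda_k-\sigma_i)(\lambda_k-\sigma_j)}=-D_kF .
\]
\end{proposition}

\begin{proof}
Put $a_i=1/(\lambda_k-\sigma_i)$. By \eqref{eq:secular} and the relation $a_i\sigma_i=a_i\lambda_k-1$,
\begin{equation}\label{eq:two}
\sum_ia_ix_i=0,\qquad\sum_ia_i\sigma_ix_i=-1 .
\end{equation}
By \eqref{eq:inverse}, $x_i$ is an affine function of $\lambda_k$ with slope $a_ix_i$. Extend $F$ smoothly off the simplex and write $F_i,F_{ij}$ for its partial derivatives. Then
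\[
\partial_{\lambda_k}F=\sum_ia_ix_iF_i,\qquad \partial^2_{\lambda_k}F=\sum_{i,j}a_ia_jx_ix_jF_{ij}.
\]
By \eqref{eq:two}, the second-order part of $\sum_{i<j}a_ia_jL_{ij}F$ is
\[
\Big(\sum_ja_jx_j\Big)\sum_ia_ix_iF_{ii}-\sum_{i,j}a_ia_jx_ix_jF_{ij}=-\partial^2_{\lambda_k}F .
\]
The square bracket in \eqref{eq:Lij} is antisymmetric in $(i,j)$. Hence, by \eqref{eq:two} again, the first-order part is
\[
\sum_ia_iF_i\sum_ja_j\big[\alpha_ix_j-\alpha_jx_i+(\sigma_i-\sigma_j)x_ix_j\big]=\Big(1-\sum_ja_j\alpha_j\Big)\partial_{\lambda_k}F .\qedhere
\]
\end{proof}

Define operators $H_0,\dots,H_{K-2}$ by the following identity between polynomials in $z$:
\begin{equation}\label{eq:H}
\sum_{j=0}^{K-2}z^jH_j=-\sum_{i<j}\frac{P(z)}{(z-\sigma_i)(z-\sigma_j)}\,L_{ij}-\kappa\big(z^{K-1}-Q_{\xx}(z)\big).
\end{equation}
Each $H_j$ is a real linear combination of the operators \eqref{eq:Lij}, plus multiplication by an affine function. It therefore preserves $C^\infty(\Delta_K)$, and it is symmetric in $L^2(\Pi)$ when $\ba\in(0,\infty)^K$. By \eqref{eq:trace},
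\begin{equation}\label{eq:top}
H_{K-2}=-2\B-\kappa\sum_i\sigma_i .
\end{equation}
For $\rr=(r_0,\dots,r_{K-2})\in\R^{K-1}$ put
\[
R_{\rr}(z)=\kappa z^{K-1}+\sum_{j=0}^{K-2}r_jz^j,\qquad \Lambda(\rr)=\frac12\Big(r_{K-2}+\kappa\sum_i\sigma_i\Big).
\]

\begin{theorem}\label{thm:sov}
The operators $H_0,\dots,H_{K-2}$ commute with each other and with $\B$. A function $F\in C^\infty(\Delta_K)$ satisfies $H_jF=r_jF$ for all $j$ if and only if, in each variable $\lambda_k$, it solves
\begin{equation}\label{eq:ode}
P\,D\varphi=R_{\rr}\,\varphi .
\end{equation}
In particular, if $\varphi$ is an entire solution of \eqref{eq:ode}, then $\B[\varphi]=-\Lambda(\rr)[\varphi]$ on $\Delta_K$.
\end{theorem}

\begin{proof}
By continuity it suffices to work in the interior. Set $z=\lambda_k$ in \eqref{eq:H}, with the factors that depend on $z$ written to the left of all derivatives. Proposition~\ref{prop:key} gives
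\begin{equation}\label{eq:stackel}
\sum_{j=0}^{K-2}\lambda_k^jH_j=T_k:=P(\lambda_k)D_k-\kappa\lambda_k^{K-1}.
\end{equation}
The Vandermonde matrix $(\lambda_k^j)$ is invertible, so the second assertion follows. The third then follows from \eqref{eq:top} and Lemma~\ref{lem:coord}(ii).

Commutativity follows from \eqref{eq:stackel} by a standard argument \citep[cf.][]{BT03}. If $k\ne l$, then $T_k$ commutes with multiplication by $\lambda_l$, so
\[
T_kT_l=\sum_j\lambda_l^jT_kH_j=\sum_{i,j}\lambda_k^i\lambda_l^jH_iH_j .
\]
Since $T_kT_l=T_lT_k$, we obtain $\sum_{i,j}\lambda_k^i\lambda_l^j(H_iH_j-H_jH_i)F=0$. For $k=l$ this holds by antisymmetry in $(i,j)$. Inverting the Vandermonde matrix in both indices gives $H_iH_jF=H_jH_iF$.
\end{proof}

For $\kappa=0$, Lagrange interpolation in \eqref{eq:stackel} gives the generator in separated form:
\[
\A=-\frac12\sum_{k=1}^{K-1}\frac{P(\lambda_k)}{\prod_{l\ne k}(\lambda_k-\lambda_l)}\,D_k .
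\]

\section{The transition function}\label{sec:trans}

\subsection{The one-dimensional problem}

We first classify the entire solutions of \eqref{eq:ode}. The result is an oscillation theorem of Klein's type. We give a proof because our intervals share singular endpoints.

\begin{proposition}\label{prop:klein}
Let $\sigma_1<\dots<\sigma_K$, $\ba\in(0,\infty)^K$ and $\kappa\in\R$. For every $\nn\in\Z_+^{K-1}$ there is exactly one $\rr=\rr_{\nn}\in\R^{K-1}$ for which \eqref{eq:ode} has a non-zero entire solution with exactly $n_k$ zeros in $I_k$, for $k=1,\dots,K-1$. This solution $\varphi_{\nn}$ is unique under the normalisation $\varphi_{\nn}(\sigma_1)=1$, and $\Lambda_{\nn}:=\Lambda(\rr_{\nn})$ is strictly increasing in each $n_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: local solutions.} The point $\sigma_i$ is a regular singularity of \eqref{eq:ode} with exponents $0$ and $1-\alpha_i$. Since $\alpha_i>0$, the solutions analytic at $\sigma_i$ form a one-dimensional space, and each is determined by its value at $\sigma_i$.

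Suppose that each closed interval $\bar I_k$ carries a non-zero analytic solution. After scaling, these agree at the common endpoints, so they continue one another. They define a solution that is holomorphic on a complex neighbourhood of $[\sigma_1,\sigma_K]$. The equation has no other finite singularity, and the fundamental group of $\mathbb C\setminus[\sigma_1,\sigma_K]$ is generated by a loop in that neighbourhood. Hence the solution extends to an entire function.

\emph{Step 2: Sturm--Liouville operators.} Let $\varepsilon_k=(-1)^{K-k}$ be the sign of $P$ on $I_k$, and put $\theta=|P|w$. On $I_k$, equation \eqref{eq:ode} is equivalent to $S_k^{\rr}\varphi=0$, where
\[
S_k^{\rr}\varphi=-w^{-1}(\theta\varphi')'+\varepsilon_kR_{\rr}\varphi .
\]
Consider the self-adjoint realisation of $S_k^{\rr}$ in $L^2(I_k,w)$ that selects the exponent $0$ at each endpoint. At $\sigma_i$ this is the Neumann condition if $\alpha_i<1$, and the Friedrichs condition otherwise. After an analytic change of variable and conjugation by a positive analytic function, this operator is a multiple of a Jacobi operator plus a bounded potential.

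We use the following classical facts \citep[see][]{Zet05}. The resolvent is compact, and the quadratic form is $\int(\theta\varphi'^2+\varepsilon_kR_{\rr}\varphi^2w)$. The eigenvalues $\mu_{k,0}(\rr)<\mu_{k,1}(\rr)<\cdots$ are simple. The eigenfunctions are the solutions of $S_k^{\rr}\varphi=\mu\varphi$ that are analytic on $\bar I_k$, and the one with index $m$ has exactly $m$ zeros in $I_k$.

By Step 1, it remains to show that the map
\[
M_{\nn}:\R^{K-1}\to\R^{K-1},\qquad M_{\nn}(\rr)=\big(\mu_{k,n_k}(\rr)\big)_{k=1}^{K-1},
\]
has exactly one zero. We show that it is a diffeomorphism.

\emph{Step 3: the Jacobian.} Simple eigenvalues depend smoothly on bounded perturbations. If $\psi_k$ is the normalised eigenfunction for $\mu_{k,n_k}$, then
\[
\frac{\partial\mu_{k,n_k}}{\partial r_j}=\varepsilon_km_{kj},\qquad m_{kj}=\int_{I_k}z^j\psi_k^2w\,dz .
\]
We have $\det(m_{kj})=\int V(\bl)\prod_k\psi_k^2(\lambda_k)w(\lambda_k)\,d\bl>0$. Hence $M_{\nn}$ is a local diffeomorphism.

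\emph{Step 4: properness.} Let $t_\nu=\|\rr^{(\nu)}\|\to\infty$, and put $\tilde R_\nu=R_{\rr^{(\nu)}}-\kappa z^{K-1}$. This is a non-zero polynomial of degree at most $K-2$, so it has no zero in at least one of the $K-1$ intervals. After passing to a subsequence, we may assume that this interval $I_k$ is fixed, that $\varepsilon_k\tilde R_\nu$ has a fixed sign on it, and that $\tilde R_\nu/t_\nu$ converges to a polynomial $R_*\ne0$.

Suppose the sign is negative. Then $\varepsilon_kR_*\le-c<0$ on some subinterval. Apply the min-max principle to an $(n_k+1)$-dimensional space of smooth functions supported there. This gives $\mu_{k,n_k}(\rr^{(\nu)})\to-\infty$.

Suppose the sign is positive. We claim that $\mu_{k,0}(\rr^{(\nu)})\to+\infty$. If not, then along a subsequence the normalised ground states $\psi^{(\nu)}$ keep both non-negative quantities $\int\theta(\psi^{(\nu)\prime})^2$ and $\int\varepsilon_k\tilde R_\nu(\psi^{(\nu)})^2w$ bounded. By the first bound and compactness, a further subsequence converges in $L^2(I_k,w)$ to some $\psi$ of norm one. Dividing the second bound by $t_\nu$ gives $\int\varepsilon_kR_*\psi^2w=0$. This is impossible, since $\varepsilon_kR_*>0$ almost everywhere on $I_k$.

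In both cases $M_{\nn}(\rr^{(\nu)})$ is unbounded. Hence $M_{\nn}$ is proper. By Hadamard's theorem, a proper local diffeomorphism of $\R^{K-1}$ is a diffeomorphism.

\emph{Step 5: monotonicity.} Deleting row $k$ and the last column of $(m_{kj})$ leaves a positive minor, by the same Vandermonde integral as in Step 3. By Cramer's rule, the derivative of the last coordinate of $M_{\nn}^{-1}$ in its $k$th argument has sign $(-1)^{k+K-1}\varepsilon_k=-1$. If $\nn'\ge\nn$ componentwise and $\nn'\ne\nn$, then $M_{\nn}(\rr_{\nn'})$ is non-zero and has no positive coordinate. Since $M_{\nn}(\rr_{\nn})=\oo$, the last coordinate of $\rr_{\nn'}$ exceeds that of $\rr_{\nn}$.
\end{proof}

\subsection{An expansion in product eigenfunctions}

To show that the products $[\varphi_{\nn}]$ account for the whole spectrum, we need regularity up to the boundary. Write $\|\cdot\|$ for the $L^2$ norm.

\begin{lemma}\label{lem:reg}
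Let $\ba\in(0,\infty)^K$, $\bs\in\R^K$ and $\kappa\in\R$. Then $L^2(\Pi)$ is the orthogonal sum of the finite-dimensional spaces $E_\Lambda=\{F\in C^\infty(\Delta_K):\B F=-\Lambda F\}$. The values of $\Lambda$ that occur are bounded below, and $\sum_{\Lambda\le L}\dim E_\Lambda$ grows at most polynomially in $L$. There are constants $C,c$ such that $\|F\|_\infty\le C(1+|\Lambda|)^c\|F\|$ for all $\Lambda$ and all $F\in E_\Lambda$.
\end{lemma}

\begin{proof}
Let $\A^0$ be the generator with $\bs=\oo$. We have $L^2(\Pi^{\oo}_{\ba})=\bigoplus_m\mathcal V_m$, where $\mathcal V_m$ is the space of orthogonal polynomials of degree $m$, and $\A^0$ acts on $\mathcal V_m$ as multiplication by $-m(m+|\ba|-1)/2$ \citep{Gri79}. This defines a self-adjoint operator with compact resolvent. By symmetry it extends $\A^0$ on $C^\infty(\Delta_K)$.

The map $F\mapsto f=e^{\bar\sigma/2}F$ is a constant multiple of a unitary map from $L^2(\Pi)$ to $L^2(\Pi_{\ba}^{\oo})$. By the product rule, it carries $\B$ to $\A^0-W$, where
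\[
W=e^{-\bar\sigma/2}\A^0\big(e^{\bar\sigma/2}\big)+\tfrac12\kappa\bar\sigma
\]
is a polynomial of degree at most two. So $\A^0-W$ has compact resolvent. By the min-max principle, its ordered eigenvalues are within $\|W\|_\infty$ of those of $\A^0$. This gives the assertions about the eigenvalues.

Let $f_m$ be the component of $f$ in $\mathcal V_m$, and put $|f|_s^2=\sum_m(1+m)^{2s}\|f_m\|^2$. Multiplication by $W$ is bounded and maps $\mathcal V_m$ into $\bigoplus_{|m'-m|\le2}\mathcal V_{m'}$, so it is bounded for each norm $|\cdot|_s$. The eigenvalue equation $\A^0f=(W-\Lambda)f$ therefore gives
\begin{equation}\label{eq:boot}
|f|_{s+2}\le C_s(1+|\Lambda|)\,|f|_s .
\end{equation}

A polynomial $g$ of degree $m\ge1$ on $\Delta_K$ satisfies the Markov inequality $\|\nabla g\|_\infty\le Cm^2\|g\|_\infty$ \citep{Wil74}. Hence $|g|\ge\|g\|_\infty/2$ on the part of $\Delta_K$ within distance $1/(2Cm^2)$ of a maximiser of $|g|$. The Dirichlet measure of that set is at least a constant times a negative power of $m$. Applying the Markov inequality repeatedly, we get $\|g\|_{C^q}\le C_q(1+m)^{c_q}\|g\|$ for every $q$. By the Cauchy--Schwarz inequality, $\sum_m\|f_m\|_{C^q}\le C_q'|f|_{c_q+1}$. With \eqref{eq:boot}, this shows that every eigenfunction is smooth and satisfies the stated bound.
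\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma_1<\dots<\sigma_K$, $\ba\in(0,\infty)^K$ and $\kappa\in\R$. The functions $[\varphi_{\nn}]$, $\nn\in\Z_+^{K-1}$, form an orthogonal basis of $L^2(\Pi)$, and $\B[\varphi_{\nn}]=-\Lambda_{\nn}[\varphi_{\nn}]$. For $t>0$ the series
\begin{equation}\label{eq:kernel}
p_t(\xx,\yy)=\sum_{\nn\in\Z_+^{K-1}}e^{-\Lambda_{\nn}t}\,\frac{\D(1)}{\D(\varphi_{\nn}^2)}\prod_{k=1}^{K-1}\varphi_{\nn}\big(\lambda_k(\xx)\big)\,\varphi_{\nn}\big(\lambda_k(\yy)\big)
\end{equation}
converges absolutely and uniformly on $\Delta_K\times\Delta_K$. For every $\xx\in\Delta_K$ and every bounded Borel function $F$,
\begin{equation}\label{eq:FK}
\E_{\xx}\Big[e^{-\frac\kappa2\int_0^t\bar\sigma(\XX_s)ds}F(\XX_t)\Big]=\int p_t(\xx,\yy)F(\yy)\,\Pi(d\yy).
\end{equation}
In particular, for $\kappa=0$ the transition function of the WF diffusion is $p_t(\xx,\yy)\Pi(d\yy)$. Its spectral gap is the least of the $K-1$ numbers $\Lambda_{\nn}$ with $|\nn|=1$.
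\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sov}, $[\varphi_{\nn}]$ is a joint eigenfunction of the $H_j$ with eigenvalue vector $\rr_{\nn}$. The vector $\rr$ determines the normalised entire solution, and hence $\nn$. So these vectors are distinct, and orthogonality follows from the symmetry of the $H_j$. By \eqref{eq:det}, $\|[\varphi_{\nn}]\|^2=\D(\varphi_{\nn}^2)/\D(1)$.

We now prove completeness. The $H_j$ preserve $C^\infty(\Delta_K)$ and commute with $\B$, so they preserve each $E_\Lambda$. They are commuting and symmetric on this finite-dimensional space, which therefore has a basis of joint eigenfunctions with real eigenvalues. Let $F$ be one of them.

By \eqref{eq:inverse}, $F$ is a smooth function of $\bl$ on the closed box $\prod_k\bar I_k$. By Theorem~\ref{thm:sov}, it solves \eqref{eq:ode} in each variable. For two solutions $\varphi,\tilde\varphi$ on $I_k$, the quantity $\theta(\varphi\tilde\varphi'-\varphi'\tilde\varphi)$ is constant, and $\theta$ vanishes at both endpoints. So a solution that is $C^1$ up to an endpoint is a multiple of the solution that is analytic there.

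Applying this at the left endpoint in each variable in turn gives $F=\prod_k\psi_k(\lambda_k)$, where $\psi_k$ is a non-zero solution on $I_k$ that is analytic at $\sigma_k$. Applying it at the right endpoints shows that $\psi_k$ is analytic on $\bar I_k$. By Step 1 of the proof of Proposition~\ref{prop:klein}, the $\psi_k$ are multiples of a single entire solution. Hence $F$ is a multiple of some $[\varphi_{\nn}]$, and completeness follows from Lemma~\ref{lem:reg}.

The bounds in Lemma~\ref{lem:reg} give the convergence of \eqref{eq:kernel}. It\^o's formula gives \eqref{eq:FK} for $F=[\varphi_{\nn}]$. Now let $F\in C^\infty(\Delta_K)$. For $\Lambda_{\nn}\ne0$, its coefficient on the normalised eigenfunction with index $\nn$ is at most $|\Lambda_{\nn}|^{-q}\|\B^qF\|$ in modulus, for every $q$. So its expansion converges uniformly, and \eqref{eq:FK} holds for $F$. Smooth functions determine finite signed measures on $\Delta_K$, which proves \eqref{eq:FK} in general.

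For $\kappa=0$ we have $\varphi_{\oo}=1$ and $\Lambda_{\oo}=0$. The last assertion follows from the monotonicity of $\Lambda_{\nn}$.
\end{proof}

\begin{remark}
Each eigenpair is found independently of the others, by solving the $K-1$ scalar equations $M_{\nn}(\rr)=\oo$. These have a unique root, and their Jacobian is explicit and never singular. The integrals needed for the likelihood of a time series of multinomial samples also reduce to one dimension. By \eqref{eq:inverse} and \eqref{eq:det},
\[
\int\xx^{\mm}[\varphi_{\nn}][\varphi_{\nn'}]\,d\Pi=\frac{\D\big(\varphi_{\nn}\varphi_{\nn'}\prod_i(\sigma_i-\cdot)^{m_i}\big)}{\D(1)\prod_iP'(\sigma_i)^{m_i}} .
\]
\end{remark}

\subsection{Equal fitnesses and absorbing boundaries}\label{sec:ties}

Both cases reduce to Theorem~\ref{thm:main}. Let $\hat\sigma_1<\dots<\hat\sigma_d$ be the distinct values of $\bs$. We assume $d\ge2$, since $d=1$ is the neutral model. Put $C_c=\{i:\sigma_i=\hat\sigma_c\}$ and $\hat x_c=\sum_{i\in C_c}x_i$. Consider a product $h=\prod_ch_c$, where $h_c$ is a homogeneous polynomial of degree $m_c$ in the variables $(x_i)_{i\in C_c}$ and
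\begin{equation}\label{eq:harm}
\sum_{i\in C_c}(x_i\partial_i^2+\alpha_i\partial_i)h_c=0 .
\end{equation}
Let $\hat\B_{\mm}$ be the operator \eqref{eq:B} for $d$ alleles, with selection coefficients $\hat\sigma_c$, mutation parameters $\hat\alpha_c=2m_c+\sum_{i\in C_c}\alpha_i$, and $\kappa=|\mm|$. Put
\[
\gamma_{\mm}=\tfrac12|\mm|\big(|\mm|+|\ba|-1\big)-\tfrac12\sum_cm_c\hat\sigma_c .
\]
When all $\hat\alpha_c$ are positive, write $\hat\varphi_{\nn}$, $\hat\Lambda_{\nn}$, $\hat p_t$ and $\hat\Pi$ for the objects that Theorem~\ref{thm:main} associates with $\hat\B_{\mm}$.

\begin{proposition}\label{prop:ties}
\textup{(i)} Let $\ba\in(0,\infty)^K$. Let each $h_c$ run through an orthogonal polynomial basis for the Dirichlet law with parameters $(\alpha_i)_{i\in C_c}$, each element being homogenised to its own degree. Then the functions $h(\xx)[\hat\varphi_{\nn}](\hat\xx)$, $\nn\in\Z_+^{d-1}$, form an orthogonal basis of $L^2(\Pi)$. They are eigenfunctions of $\A$ with eigenvalues $-(\gamma_{\mm}+\hat\Lambda_{\nn})$. The corresponding series converges uniformly to the transition density with respect to $\Pi$.

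\textup{(ii)} Let $\sigma_1<\dots<\sigma_K$, let $Z=\{i:\alpha_i=0\}$, and let $\tau$ be the first time at which an allele in $Z$ is absent. Take $h=\prod_{i\in Z}x_i$, so that $m_i=\mathbf 1_{\{i\in Z\}}$. Then
\[
\PP_{\xx}(\XX_t\in d\yy,\ \tau>t)=e^{-\gamma_{\mm}t}\,\frac{h(\xx)}{h(\yy)}\,\hat p_t(\xx,\yy)\,\hat\Pi(d\yy).
\]
\end{proposition}

\begin{proof}
With $\mathcal E=\sum_ix_i\partial_i$, we can write
\begin{equation}\label{eq:euler}
2\A=\sum_i(x_i\partial_i^2+\alpha_i\partial_i+\sigma_ix_i\partial_i)-(\mathcal E+|\ba|-1+\bar\sigma)\,\mathcal E .
\end{equation}
Hence \eqref{eq:harm} gives $\A h=-(\gamma_{\mm}+\frac12|\mm|\bar\sigma)h$. On functions $F(\hat\xx)$, the operator $\A$ acts as the $d$-allele generator with mutation parameters $\sum_{i\in C_c}\alpha_i$. The cross term in the product rule for $\A(hF)$ is
\[
\sum_{i,j}x_i(\delta_{ij}-x_j)\,\partial_ih\,\partial_jF=h\sum_c(m_c-|\mm|\hat x_c)\frac{\partial F}{\partial\hat x_c}.
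\]
Adding the three terms gives
\begin{equation}\label{eq:reduce}
\A(hF)=h\,(\hat\B_{\mm}-\gamma_{\mm})F .
\end{equation}

(i) An orthogonal polynomial of degree $m$ is a neutral eigenfunction, with the eigenvalue recalled in the proof of Lemma~\ref{lem:reg}. By \eqref{eq:euler} for the neutral model on $C_c$, its homogenisation satisfies \eqref{eq:harm}. So \eqref{eq:reduce} gives the eigenvalue equation.

Under $\Pi$, the vector $\hat\xx$ and the vectors $\xi^c=(x_i/\hat x_c)_{i\in C_c}$ are independent, and $\xi^c$ has the stated Dirichlet law. Also $h=\hat\xx^{\mm}\prod_ch_c(\xi^c)$. Multiplication by $\hat\xx^{\mm}$ is a constant multiple of a unitary map from $L^2(\hat\Pi)$ onto $L^2$ of the law of $\hat\xx$. Orthogonality and completeness now follow from Theorem~\ref{thm:main}. The transition density is identified as in the proof of that theorem, since Lemma~\ref{lem:reg} allows equal fitnesses.

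(ii) If $\alpha_i=0$, then $x_i$ satisfies \eqref{eq:harm}. By \eqref{eq:reduce} and It\^o's formula,
\[
\E_{\xx}\big[(hF)(\XX_t)\big]=e^{-\gamma_{\mm}t}h(\xx)\int\hat p_t(\xx,\yy)F(\yy)\,\hat\Pi(d\yy)
\]
for $F=[\hat\varphi_{\nn}]$. As before, this extends to all bounded Borel $F$. An allele in $Z$ cannot return once lost, so $\{\tau>t\}=\{h(\XX_t)>0\}$ almost surely. Dividing the two measures by $h(\yy)$ gives the result.
\end{proof}

For $K=2$ and $\ba=\oo$, part (ii) is the problem solved by \citet{Kim55}.

\subsection{The spectrum of the gamma dual}

Let $\ba\in(0,\infty)^K$, and normalise $0=\sigma_1<\sigma_2<\dots<\sigma_K$. The gamma dual is the Markov chain on $\Z_+^K$ that jumps from $\lv$ to $\lv-\ee_i$ at rate $\ell_i(|\ba|+|\lv|-1)/2$, and to $\lv+\ee_i$ at rate $\sigma_i(\alpha_i+\ell_i)/2$. \citet[Section~3.1]{SJR26} prove that it is dual to $\XX$ with respect to $\chi(\cdot,\lv)=d\Pi^{\oo}_{\ba+\lv}/d\Pi$. They also identify its reversible law $\varpi$, which is supported on $\{\ell_1=0\}$ and satisfies
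\begin{equation}\label{eq:poisson}
\varpi(\lv)\chi(\xx,\lv)=e^{-\bar\sigma(\xx)}\prod_i\frac{(\sigma_ix_i)^{\ell_i}}{\ell_i!} .
\end{equation}

\begin{corollary}\label{cor:dual}
Take $\kappa=0$. The spectrum of the generator of the gamma dual in $\ell^2(\varpi)$ consists of the eigenvalues $-\Lambda_{\nn}$, $\nn\in\Z_+^{K-1}$, counted with multiplicity. The corresponding eigenfunctions are
\[
\lv\longmapsto\int[\varphi_{\nn}]\,d\Pi^{\oo}_{\ba+\lv}=\frac{\D(\varphi_{\nn}g_{\lv})}{\D(g_{\lv})},\qquad g_{\lv}(z)=e^z\prod_i(z-\sigma_i)^{\ell_i}.
\]
\end{corollary}

\begin{proof}
Put $\mathcal UF(\lv)=\int F\chi(\cdot,\lv)\,d\Pi$. By Jensen's inequality and \eqref{eq:poisson}, $\mathcal U$ is a contraction from $L^2(\Pi)$ to $\ell^2(\varpi)$. By the duality and the reversibility of $\XX$, it intertwines the two semigroups. It is injective, because polynomials in $x_2,\dots,x_K$ are dense in $L^2(\Pi)$.

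By \eqref{eq:poisson}, $e^{\bar\sigma}\mathcal U^*g$ is a power series in $x_2,\dots,x_K$ that converges absolutely almost everywhere. Its coefficients are non-zero multiples of the values $g(\lv)$ with $\ell_1=0$. So $\mathcal U^*$ is injective, and $\mathcal U$ has dense range. The functions $\mathcal U[\varphi_{\nn}]$ are therefore linearly independent eigenfunctions of a self-adjoint semigroup, and their span is dense. This identifies the spectrum. The formula follows from \eqref{eq:det}, since $\chi(\cdot,\lv)\propto[g_{\lv}]$.
\end{proof}

\section{Fixation probabilities}\label{sec:fix}

In this section there is no mutation. We treat the WF diffusion together with its measure-valued version. Let $E$ be a compact metric space of types, and $s:E\to\R$ a bounded Borel fitness function. The Fleming--Viot process $(X_t)$ takes values in the probability measures on $E$. For each bounded Borel $g$, the process $X_t(g)-\frac12\int_0^t\Cov_{X_r}(g,s)\,dr$ is a continuous martingale with quadratic variation $\int_0^t\Var_{X_r}(g)\,dr$. If $s$ is constant on the cells of a finite partition, then the masses of the cells form the diffusion \eqref{eq:gen} with $\ba=\oo$.

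By Dawson's Girsanov formula \citep[Section~3]{EK93}, the law $\PP^s$ of this process satisfies
\begin{equation}\label{eq:girsanov}
\frac{d\PP^s}{d\PP^0}\Big|_{\mathcal F_t}=\exp\Big(\tfrac12X_t(s)-\tfrac12X_0(s)-\tfrac18\int_0^t\Var_{X_r}(s)\,dr\Big).
\end{equation}
Under $\PP^0$, the measure $X_1$ is a point mass with probability bounded below uniformly in $X_0$ \citep{EG93}. The density \eqref{eq:girsanov} is bounded below, so the same is true under $\PP^s$. Point masses are absorbing. By the Markov property, one type fixes in finite time almost surely.

\subsection{Kimura's formula for any number of alleles}

Let $u_i(\xx)$ be the probability that allele $i$ fixes when $\XX_0=\xx$. Put
\[
\omega(y)=\frac{y}{1-e^{-y}},\qquad\omega(0)=1 .
\]

\begin{theorem}\label{thm:fix}
For all $K\ge2$, $\bs\in\R^K$ and $\xx\in\Delta_K$,
\begin{equation}\label{eq:fix}
u_i(\xx)=x_i\,\frac{\prod_{j=1}^K\omega(\sigma_i-\sigma_j)}{\prod_{k=1}^{K-1}\omega\big(\sigma_i-\lambda_k(\xx)\big)} .
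\end{equation}
If the $\sigma_j$ are distinct, this is the expression \eqref{eq:fixintro}.
\end{theorem}

\begin{proof}
Let $U_i$ denote the right-hand side of \eqref{eq:fix}, and suppose first that the $\sigma_j$ are distinct. Using \eqref{eq:inverse} and the identity $e^a-e^b=e^a(a-b)/\omega(a-b)$, we get
\[
U_i=\frac{[\varphi]}{\prod_{j\ne i}(e^{\sigma_i}-e^{\sigma_j})},\qquad\varphi(z)=e^{\sigma_i}-e^z .
\]
Since $\ba=\oo$, we have $D\varphi=\varphi''-\varphi'=0$. Theorem~\ref{thm:sov}, with $\kappa=0$ and $\rr=\oo$, gives $\A U_i=0$. At the vertex $\ee_l$, the roots $\lambda_k$ are the numbers $\sigma_j$ with $j\ne l$. Hence $U_i(\ee_l)=\delta_{il}$.

The function $1/\omega$ is entire, and positive on $\R$. By Lemma~\ref{lem:coord}(ii), $U_i$ is therefore jointly smooth in $(\xx,\bs)$. So the identities $\A U_i=0$ and $U_i(\ee_l)=\delta_{il}$ hold for all $\bs$. Thus $U_i(\XX_t)$ is a bounded martingale, and it converges to the indicator that allele $i$ fixes.
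\end{proof}

For $K=2$ with $\bs=(0,\sigma)$ and $x_2=x$, the root is $\lambda_1=\sigma(1-x)$, and we recover \eqref{eq:kimura}. For $K=3$, take $\bs=(-a,0,a)$ and $\xx=(\frac{1-x}2,x,\frac{1-x}2)$. The roots are $\pm a\sqrt x$, so the middle allele fixes with probability
\[
\frac{\sinh^2(a\sqrt x/2)}{\sinh^2(a/2)} .
\]
This allele has exactly the mean fitness, yet for $0<x<1$ its chance decays like $e^{-a(1-\sqrt x)}$. The next result shows that variation in fitness always acts in this direction, and bounds the size of the effect.

\begin{corollary}\label{cor:var}
Let $v=\sum_jx_j(\sigma_j-\bar\sigma)^2$ be the initial variance in fitness. Then
\[
e^{-v/12}\,x_i\,\omega(\sigma_i-\bar\sigma)\le u_i(\xx)\le x_i\,\omega(\sigma_i-\bar\sigma).
\]
\end{corollary}

\begin{proof}
By continuity we may take the $\sigma_j$ distinct and $\xx$ interior. Let $S=\operatorname{diag}(\bs)$, $q_0=(\sqrt{x_j})_j$ and $q_k=(\sqrt{x_j}/(\lambda_k-\sigma_j))_j$. Then $q_k\perp q_0$ and $Sq_k=\lambda_kq_k-q_0$ for $k\ge1$. Since $S$ is symmetric, $q_0,\dots,q_{K-1}$ are orthogonal. After normalising them, $S$ has diagonal entries $\bar\sigma,\lambda_1,\dots,\lambda_{K-1}$ in this basis. By Jensen's inequality, the linear functional
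\[
\mathcal J(g)=\sum_jg(\sigma_j)-\sum_kg(\lambda_k)-g(\bar\sigma)
\]
is non-negative on convex functions. Comparing coefficients of $z^{-2}$ in the two expressions for $\log\big(zQ_{\xx}(z)/P(z)\big)$ given by \eqref{eq:PQ} shows that $\mathcal J(y^2)=2v$.

The function $-\log\omega(y)=\log\int_0^1e^{-yr}dr$ is convex. By the product formula
\begin{equation}\label{eq:product}
\omega(y)=e^{y/2}\prod_{m\ge1}\Big(1+\frac{y^2}{4\pi^2m^2}\Big)^{-1},
\end{equation}
its second derivative is at most $\sum_m2/(2\pi m)^2=1/12$. So for $g(y)=-\log\omega(\sigma_i-y)$, both $g$ and $y^2/24-g$ are convex. Hence $0\le\mathcal J(g)\le v/12$. By \eqref{eq:fix}, $u_i=x_i\,\omega(\sigma_i-\bar\sigma)e^{-\mathcal J(g)}$.
\end{proof}

To first order in $x_i$, the upper bound is Kimura's probability against a uniform population with the same mean fitness. For rare alleles, the corollary therefore shows that a reduction of the kind seen in the examples of \citet{YFM26} is a general phenomenon.

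\subsection{An arbitrary fitness distribution}

\begin{theorem}\label{thm:FV}
Start the Fleming--Viot process from $\mu$, and let $Y\in E$ be the type that fixes. Then $\PP^s(Y\in dy)=\rho(s(y))\,\mu(dy)$, where
\begin{equation}\label{eq:FV}
\rho(a)=e^{(a-\mu(s))/2}\prod_{m=1}^\infty\bigg|\int_E\frac{2\pi\ii m}{2\pi\ii m+a-s(y)}\,\mu(dy)\bigg|^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $K$ alleles and real $a$, equations \eqref{eq:product}, \eqref{eq:PQ} and \eqref{eq:trace} give
\[
\frac{\prod_j\omega(a-\sigma_j)}{\prod_k\omega(a-\lambda_k)}=e^{(a-\bar\sigma)/2}\prod_{m\ge1}\bigg|2\pi\ii m\,\frac{Q_{\xx}(a+2\pi\ii m)}{P(a+2\pi\ii m)}\bigg|^2 .
\]
The right-hand side is \eqref{eq:FV} for the fitness distribution $\sum_jx_j\delta_{\sigma_j}$. Let $G\subseteq E$ be a Borel set. If $s$ takes finitely many values, apply Theorem~\ref{thm:fix} to the partition generated by $s$ and $G$. This gives $\PP^s(Y\in G)=\int_G\rho\circ s\,d\mu$.

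In general, choose finitely valued functions $s_n$ converging uniformly to $s$, with corresponding functions $\rho_n$. The $m$th factor in \eqref{eq:FV} is $1+O(m^{-2})$, uniformly for bounded $a$ and $s$. Hence $\rho_n\circ s_n\to\rho\circ s$ uniformly, and in particular $\int\rho\circ s\,d\mu=1$. Let $\Omega_t$ be the event that a type in $G$ has fixed by time $t$. By \eqref{eq:girsanov},
\[
\PP^s(\Omega_t)=\lim_n\PP^{s_n}(\Omega_t)\le\lim_n\PP^{s_n}(Y\in G)=\int_G\rho\circ s\,d\mu .
\]
Letting $t\to\infty$ gives $\PP^s(Y\in G)\le\int_G\rho\circ s\,d\mu$ for all $G$. Both sides are probability measures in $G$, so they are equal.
\end{proof}

\subsection{Finite populations}\label{sec:moran}

Exact solvability is already present before the diffusion limit is taken. Consider $N\ge2$ individuals with heritable fitnesses $f_1,\dots,f_N>0$, not necessarily distinct. At each step of the Moran process, a parent is chosen with probability proportional to fitness, and its offspring replaces a uniformly chosen individual. The absorption probabilities are those of the continuous-time chain in which an individual of fitness $f$ replaces each other individual at rate $f$.

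Let $u_a$ be the probability that the descendants of individual $a$ take over. The fixation probability of a type is the sum of $u_a$ over its initial carriers. Write $\per$ for the permanent of a matrix.

\begin{theorem}\label{thm:moran}
Let $\zeta=e^{2\pi\ii/N}$. Then
\begin{equation}\label{eq:moran}
u_a=\frac1{(N-1)!}\per\Big(\frac{1}{f_b/f_a-\zeta^m}\Big)_{1\le m\le N-1,\ b\ne a}=\frac{\det J}{(N-1)!},
\end{equation}
where $J$ is the $(N-1)\times(N-1)$ matrix with entries
\[
J_{mm}=\frac{N-1}{2\zeta^m}+\sum_{b=1}^N\frac1{f_b/f_a-\zeta^m},\qquad J_{ml}=\frac1{\zeta^m-\zeta^l}\quad(l\ne m).
\]
\end{theorem}

\begin{proof}
All three expressions are continuous in the fitnesses, so we may assume that the initial fitnesses are distinct. Fix $z\ne0$ with $z^N\ne f_b^N$ for all $b$. For $0\le m\le N-1$ put $z_m=z\zeta^m$ and $v_m(f)=1/(f-z_m)$. For a population with current fitnesses $g_1,\dots,g_N$, define
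\[
F=\per\big(v_m(g_b)\big)_{m,b}=\sum_\beta F_\beta,\qquad F_\beta=\prod_{m=0}^{N-1}v_m(g_{\beta(m)}),
\]
where $\beta$ runs over the bijections from $\{0,\dots,N-1\}$ to $\{1,\dots,N\}$. We claim that $\mathcal GF=0$, where $\mathcal G$ is the generator of the continuous-time chain.

Put $k_{ml}=(z_l+z_m)/(z_l-z_m)$ for $m\ne l$. We have the identity
\begin{multline}\label{eq:pair}
2f\,v_m(f)v_l(f)+2g\,v_m(g)v_l(g)-(f+g)\big[v_m(f)v_l(g)+v_m(g)v_l(f)\big]\\
=k_{ml}(f-g)\big[v_m(f)v_l(g)-v_m(g)v_l(f)\big].
\end{multline}
Indeed, after multiplication by $(f-z_m)(f-z_l)(g-z_m)(g-z_l)$, both sides equal $(z_m+z_l)(f-g)^2$.

Fix $m<l$, and pair each $\beta$ with $\beta'=\beta\circ(m\,l)$. Let $f$ and $g$ be the fitnesses of the individuals $\beta(m)$ and $\beta(l)$. The two replacement events between these individuals contribute to $\mathcal G(F_\beta+F_{\beta'})$ the left-hand side of \eqref{eq:pair}, multiplied by the other $N-2$ factors. Summing over all pairs and using $k_{lm}=-k_{ml}$ gives
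\[
\mathcal GF=\sum_\beta F_\beta\sum_{m<l}k_{ml}\big(g_{\beta(m)}-g_{\beta(l)}\big)=\sum_\beta F_\beta\sum_mg_{\beta(m)}\sum_{l\ne m}k_{ml}.
\]
The inner sum is $\sum_{j=1}^{N-1}(\zeta^j+1)/(\zeta^j-1)$. It vanishes, because $j\mapsto N-j$ changes the sign of each term. This proves the claim.

When all individuals have fitness $f$, we have $F=N!/(f^N-z^N)$. Optional stopping therefore gives
\[
\sum_{b=1}^N\frac{u_b}{f_b^N-z^N}=\frac1{N!}\per\Big(\frac1{f_b-z\zeta^m}\Big)_{0\le m\le N-1,\ 1\le b\le N}.
\]
Multiply by $f_a-z$ and let $z\to f_a$. The left-hand side tends to $u_a/(Nf_a^{N-1})$. On the right, only the entry $(m,b)=(0,a)$ is singular, so the limit is $1/N!$ times the complementary permanent at $z=f_a$. This is the first equality in \eqref{eq:moran}.

The passage to a determinant is known in the theory of Gaudin models \citep{FS12}, and we include the short argument. For $b\ne a$ put $y_b=f_b/f_a$, and let $C_{mb}=1/(y_b-\zeta^m)$. From now on $m$ and $l$ range over $1,\dots,N-1$. The Cauchy matrix $C$ is invertible, and the identity of \citet{Bor57} states that $\per C\,\det C=\det(C_{mb}^2)$.

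Let $\Xi(y)=\prod_{b\ne a}(y-y_b)$, $\Theta(y)=\prod_m(y-\zeta^m)$ and $\eta_m=\Theta'(\zeta^m)/\Xi(\zeta^m)$. By Lagrange interpolation, every polynomial $q$ of degree at most $N-2$ satisfies
\[
q'(\zeta^m)=\sum_{l\ne m}\frac{q(\zeta^m)+q(\zeta^l)\,\Theta'(\zeta^m)/\Theta'(\zeta^l)}{\zeta^m-\zeta^l} .
\]
Taking $q(y)=\Xi(y)/(y_b-y)$ and dividing by $\Xi(\zeta^m)$ gives
\[
C_{mb}^2=\Big(\sum_{b'\ne a}C_{mb'}+\sum_{l\ne m}\frac1{\zeta^m-\zeta^l}\Big)C_{mb}+\sum_{l\ne m}\frac{\eta_m}{\eta_l}\,\frac{C_{lb}}{\zeta^m-\zeta^l}.
\]
The expression in parentheses is $J_{mm}$, because
$\sum_{l\ne m}(\zeta^m-\zeta^l)^{-1}=(N-1)/(2\zeta^m)+(1-\zeta^m)^{-1}$.
Thus $(C^2_{mb})=\operatorname{diag}(\eta)\,J\operatorname{diag}(\eta)^{-1}C$, and so $\per C=\det J$.
\end{proof}

For example, with $N=3$ and fitnesses $(1,2,3)$, both \eqref{eq:moran} and a first-step analysis give $u_1=19/182$. For one mutant of relative fitness $r$ among identical residents, \eqref{eq:moran} gives $\prod_{m=1}^{N-1}(r^{-1}-\zeta^m)^{-1}=(1-r^{-1})/(1-r^{-N})$, which is the classical value. With $N$ distinct fitnesses, the chain of type counts has $\binom{2N-1}{N}$ states, while \eqref{eq:moran} takes $O(N^3)$ arithmetic operations.

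\section{Discussion}\label{sec:disc}

We have shown that the WF diffusion with genic selection and parent-independent mutation separates for any number of alleles. Its spectrum, transition function and fixation probabilities all come from equation \eqref{eq:ode}, as does the spectrum of the gamma dual.

Several questions remain. First, each term of \eqref{eq:kernel} is a one-dimensional computation, but the number of terms needed still grows with $K$ and as $t$ decreases. We have not studied the numerical cost, and for short times simulation of the dual may well be preferable. Second, without mutation we have described the process up to the first loss of an allele, and its final state. The law of the fixation time should also be accessible, since the commuting operators restrict to every face. Third, Corollary~\ref{cor:dual} treats the dual on the support of its stationary law, and does not give its entrance law.

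Finally, Proposition~\ref{prop:key} uses the exact form of the drift, and we have no analogue for general dominance, parent-dependent mutation or recombination. It would also be interesting to find a genealogical explanation of \eqref{eq:fixintro}. Compared with \eqref{eq:inverse}, it says that the fixation probabilities are obtained from the initial frequencies by exponentiating every $\sigma_i$ and every $\lambda_k$.

\end{document}
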